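# A common domain for all generating functionals on a locally compact quantum group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skalski and Viselter proved that the generating functional of a symmetric convolution semigroup on a locally compact quantum group has a dense \*-subalgebra in its domain. Their subalgebra depends on the semigroup. We prove that a single dense \*-subalgebra lies in the domain of every generating functional, with no symmetry assumption. For regular quantum groups we also construct a \*-algebra that is a core for all the associated Markov generators, and we characterise generating functionals on it by a maximum principle.

## 1. Introduction

Let $\mathbb G$ be a locally compact quantum group and $A=C_0^u(\mathbb G)$, with comultiplication $\Delta$, counit $\epsilon$, unitary antipode $R$ and scaling group $\tau$. A *convolution semigroup* is a family $\mu=(\mu_t)_{t\ge0}$ of contractive positive functionals on $A$ such that $\mu_0=\epsilon$, $\mu_s\star\mu_t=\mu_{s+t}$, and $\mu_t\to\epsilon$ weak\* as $t\to0$. It is *symmetric* if $\mu_t\circ R=\mu_t$. Its *generating functional* is
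$$\gamma_\mu(a)=\lim_{t\to0}t^{-1}(\mu_t(a)-\epsilon(a)),$$
defined on the set $D(\gamma_\mu)$ where the limit exists. We write $\mathcal L_\mu$ for the generator of the $C_0$-semigroup $(\mathrm{id}\otimes\mu_t)\Delta$ on $A$. Clearly $D(\mathcal L_\mu)\subset D(\gamma_\mu)$.

### Previous results

A common domain and a description of all generating functionals are known for locally compact groups, through Hunt's theorem and the structure theory of such groups [Hu, He]. They are also known for group duals, through negative definite functions, and for compact quantum groups [Sc].

For general $\mathbb G$, Lindsay and Skalski [LS] showed that $\gamma_\mu$ is densely defined and determines $\mu$. The strongest general results I know are those of Skalski and Viselter [SV2], and they assume symmetry:

- $D(\gamma_\mu)$ contains a dense \*-subalgebra, depending on $\mu$, with core-like properties (Theorem 2.8).
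- A symmetric conditionally positive functional satisfying four technical conditions extends to a generating functional (Theorems 4.4 and 4.5).

They leave open "the key task of finding a common dense domain for all generating functionals". They also ask whether one translation-invariant completely Dirichlet form can strictly extend another (Remark 4.9). Later work treats Rieffel deformations [SV3], amenability [Vi], and form domains of semigroups that are KMS-symmetric for a faithful state [VW]. To my knowledge it does not settle these problems.

### New results

**Theorem A.** *Let $\mathbb G$ be any locally compact quantum group.*

1. *There is a dense \*-subalgebra $\mathcal E\subset A$, invariant under $R$ and $\tau$, such that $\mathcal E\subset D(\gamma_\mu)$ for every convolution semigroup $\mu$.*
2. *For every $\mu$ there is a \*-algebra $\mathcal E_\mu$ with $\mathcal E\subset\mathcal E_\mu\subset D(\gamma_\mu)$ that contains a core for $\mathcal L_\mu$. If $\gamma_{\mu'}$ extends $\gamma_\mu|_{\mathcal E_\mu}$, then $\mu'=\mu$.*

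Recall that $\mathbb G$ is *regular* if $C_0(\mathbb G)C_0(\widehat{\mathbb G})$ spans a dense subspace of the compact operators on $H=L^2(\mathbb G)$ [BS, BSV]. All Kac algebras and all compact or discrete quantum groups are regular. Let $a_{\beta,\xi}\in A$, for $\beta,\xi\in H$, be the coefficients of the right regular representation.

**Theorem B.** *Let $\mathbb G$ be regular. There is a dense subspace $\mathcal D^\sharp\subset H$ such that the \*-algebra $\mathcal S$ generated by $\{a_{\beta,\xi}:\beta\in H,\ \xi\in\mathcal D^\sharp\}$ has the following properties.*

1. *$\mathcal S$ is a core for $\mathcal L_\mu$, for every convolution semigroup $\mu$.*
2. *A hermitian linear functional $\gamma$ on $\mathcal S$ equals $\gamma_\mu|_{\mathcal S}$ for some $\mu$, necessarily unique, if and only if*
   - *(i) $\gamma(a)\le0$ whenever $a=a^*\in\mathcal S$, $\epsilon(a)\ge0$ and $a\le\epsilon(a)1$;*
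   - *(ii) $\beta\mapsto\gamma(a_{\beta,\xi})$ is continuous for each $\xi\in\mathcal D^\sharp$.*

*Moreover, no translation-invariant completely Dirichlet form on $\mathbb G$ strictly extends another.*

The algebra $\mathcal E$ alone need not determine $\mu$: on $\mathbb R$ it does not detect drift. I do not prove Theorem B without regularity.

**Sources of the ideas.** The main tool, Proposition 6, is modelled on the Gleason–Yamabe arguments for Hilbert's fifth problem (see [Ta]). Its second step is a computation with group-like projections (compare [FK]). Lemma 2 is a version of an insight of Vernooij and Wirth [VW], that the modular group acts boundedly on the domain of a KMS-symmetric Dirichlet form. Lemma 7 uses the idea of Marchaud's inequality, and Lemma 9 that of the Cameron–Martin shift.

## 2. Preliminaries

Inner products are linear in the second variable. We put $A^\#=A+\mathbb C1\subset M(A)$ and extend functionals strictly. The letter $C$ denotes constants that may change from line to line.

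Every convolution semigroup is $e^{-ct}$ times a semigroup of states [SV1, Remark 3.3]. This factor changes neither domains nor cores, so semigroups consist of states unless we say otherwise.

### 2.1. Standard facts

Let $(H,\Lambda)$ be the GNS construction of the right Haar weight. Let $T=J\nabla^{1/2}$ be the closure of $\Lambda(x)\mapsto\Lambda(x^*)$. The algebra $A$ acts on $H$ through its quotient $C_0(\mathbb G)$, and we suppress the quotient map. Let $V\in M(\mathcal K(H)\otimes A)$ be the right regular representation, and put
$$\rho(\nu)=(\mathrm{id}\otimes\nu)V,\qquad a_{\beta,\xi}=(\langle\beta,\cdot\,\xi\rangle\otimes\mathrm{id})V .$$
The following facts are from [KV1, KV2, Ku], applied to the opposite quantum group, and from [BS, BSV].

**(F1)** $(\mathrm{id}\otimes\Delta)V=V_{12}V_{13}$, and $\rho:A^*\to B(H)$ is a unital contractive homomorphism. The $a_{\beta,\xi}$ span a dense subspace of $A$. With the first leg acting on $H$, we have $\Delta(a)=V(a\otimes1)V^*$.

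**(F2)** $\rho(\nu)$ implements convolution by $\nu$ on the range of $\Lambda$. In particular $\rho(\phi)T\subset T\rho(\phi)$ for states $\phi$. Also
$$\rho(\nu\circ\tau_t)=\nabla^{it}\rho(\nu)\nabla^{-it},\qquad \rho(\nu\circ R)=J\rho(\nu)^*J.$$

**(F3)** The algebra $N=\rho(A^*)''=L^\infty(\widehat{\mathbb G})'$, with $\Delta_N(x)=V^*(1\otimes x)V$, is a locally compact quantum group with unitary antipode $x\mapsto Jx^*J$. A projection $P\in N$ with $\Delta_N(P)\le P\otimes1$ equals $0$ or $1$ [KV1, Lemma 6.4].

**(F4)** There are a dense subspace $H_0\subset H$ and an antilinear map $H_0\ni\beta\mapsto y_\beta\in C_0(\widehat{\mathbb G})$ with dense range such that, for all $\xi\in H$, the element $a_{\beta,\xi}$ is square integrable and $\Lambda(a_{\beta,\xi})=y_\beta\xi$. This is biduality for the Haar weights: take $\beta=\hat J\hat\Lambda(y)$ and $y_\beta=\hat Jy^*\hat J$, where $\hat\Lambda,\hat J$ belong to the left Haar weight of $N$, and $y$ is a square integrable element of the reduced C\*-algebra of $N$.

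**(F5)** The closed span of $C_0(\mathbb G)C_0(\widehat{\mathbb G})$ is an irreducible C\*-algebra, and $JC_0(\widehat{\mathbb G})J=C_0(\widehat{\mathbb G})$.

Testing against states and using (F2) gives
$$a_{\beta,\xi}^*=a_{T^*\beta,T\xi}\qquad(\beta\in D(T^*),\ \xi\in D(T)).\tag{1}$$
For fixed $\beta,\eta\in H$, the antilinear map
$$\xi\longmapsto a_{\beta,\xi}^*\eta=(\langle\xi|\otimes1)V^*(\beta\otimes\eta)\tag{2}$$
is Hilbert–Schmidt, hence compact.

**Lemma 1.** *The operators $yxf(\nabla)$, with $y\in C_0(\widehat{\mathbb G})$, $x\in C_0(\mathbb G)$ and $f\in C_0(0,\infty)$, are compact and span a dense subspace of $\mathcal K(H)$.*

*Proof.* For $\beta\in D(T^*)$ and $f\in C_c(0,\infty)$, the map $\xi\mapsto a_{\beta,f(\nabla)\xi}\eta$ is compact by (1) and (2). By norm continuity it is compact for all $\beta\in H$ and $f\in C_0(0,\infty)$.

For $\beta\in H_0$ and $\eta=J\Lambda(x)$, this map is $JxJy_\beta f(\nabla)$. Conjugating by $J$ and using density and (F5), we see that all the stated operators are compact. By (F5) their span is $\sigma$-weakly dense in $B(H)$. By Hahn–Banach it is therefore norm dense in $\mathcal K(H)$. ∎

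Let $\phi$ be a state. By (F2) and the three lines theorem, $t\mapsto\nabla^{it}\rho(\phi)\nabla^{-it}$ extends to a contraction-valued function $\rho_z(\phi)$ on the strip $-\frac12\le\operatorname{Im}z\le0$. It is weakly continuous, holomorphic inside, and $\rho_{-i/2}(\phi)=J\rho(\phi)J$.

Put $\tilde\rho=\rho_{-i/4}$, extended linearly to $A^*$. This is a bounded unital homomorphism satisfying
$$\tilde\rho(\nu)\nabla^{1/4}\subset\nabla^{1/4}\rho(\nu),\qquad \tilde\rho(\phi)^*=\tilde\rho(\phi\circ R).$$
Define the nonnegative quadratic form $b_\phi(\xi)=\operatorname{Re}\langle\xi,(1-\tilde\rho(\phi))\xi\rangle$.

**Lemma 2.** $b_{\phi\circ\tau_t}(\xi)=b_\phi(\nabla^{-it}\xi)\le e^{2\pi|t|}b_\phi(\xi)$.

*Proof.* The function $\operatorname{Re}\langle\xi,(1-\rho_z(\phi))\xi\rangle$ is nonnegative and harmonic in the open strip. The map $z\mapsto e^{2\pi z}$ takes the strip onto the lower half-plane and sends $t-i/4$ to $-ie^{2\pi t}$. Apply Harnack's inequality. ∎

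We will also use that $\|\xi-S\xi\|^2\le2\operatorname{Re}\langle\xi,(1-S)\xi\rangle$ for every contraction $S$.

### 2.2. Bounded generators

Let $\mathcal P$ be the convex cone of functionals
$$\gamma=\langle v,\pi(\cdot)v\rangle-\|v\|^2\epsilon,$$
where $\pi$ is a nondegenerate representation of $A$ on a Hilbert space $K$ and $v\in K$. Estimates for $\gamma$ always refer to every such presentation. Put $c(a)=\pi(a)v-\epsilon(a)v$, and let $\iota$ be the map $\xi\mapsto\xi\otimes v$.

A *representation* $Y$ of $\mathbb G$ will mean a finite direct sum of tensor powers of $V$. Define $\rho_Y$ and $a^Y_{\beta,\xi}$ as for $V$. Given $\gamma$ and $Y$, put
$$U=(\mathrm{id}\otimes\pi)Y,\qquad \partial=(U-1)\iota,\qquad G=\rho_Y(\gamma)=\iota^*\partial,$$
$$r(\xi)=\sup_{w\in K,\ \|w\|\le1}\|\iota^*(U-1)(\xi\otimes w)\|.$$
Unitarity of $U$ gives
$$\|\partial\xi\|^2=\|(U^*-1)\iota\xi\|^2=-2\operatorname{Re}\langle\xi,G\xi\rangle.\tag{3}$$
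Products of coefficients are coefficients of the tensor product $Y_{13}Y'_{23}$. Expanding $U_{13}U'_{23}-1$ gives
$$\begin{aligned}\|\partial(\xi\otimes\xi')\|&\le\|\partial\xi\|\|\xi'\|+\|\xi\|\|\partial\xi'\|,\\ \|G(\xi\otimes\xi')\|&\le\|G\xi\|\|\xi'\|+\|\xi\|\|G\xi'\|+r(\xi)\|\partial\xi'\|.\end{aligned}\tag{4}$$

On $A^\#$, faithfully represented, let $\alpha=(\mathrm{id}\otimes\pi)\Delta$. On $B(H)$ let $\alpha(x)=U(x\otimes1)U^*$, with $Y=V$. These two maps are compatible by (F1). In both cases put
$$\delta(x)=\alpha(x)\iota-\iota x,\qquad L(x)=\iota^*\delta(x).$$
Thus $L=(\mathrm{id}\otimes\gamma)\Delta$ on $A$, while $\delta$ and $L$ vanish on $N'$. We have $L(x^*)=L(x)^*$ and
$$\delta(xy)=\alpha(x)\delta(y)+\delta(x)y,\qquad L(xy)=xL(y)+L(x)y+\delta(x^*)^*\delta(y).\tag{5}$$
For $a=a^Y_{\beta,\xi}$, the operators $\pi(a)$ and $\alpha(a)$ are slices of $U$ and $Y_{12}U_{13}$. Hence
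$$\begin{gathered}L(a)=a^Y_{\beta,G\xi},\qquad \|c(a)\|,\ \|\delta(a)\|\le\|\beta\|\|\partial\xi\|,\\ \|c(a^*)\|\le\|\xi\|\|\partial\beta\|,\qquad\|\delta(a^*)\|\le\|\beta\|\,r(\xi).\end{gathered}\tag{6}$$
For $x\in B(H)$ we have $\partial x=\alpha(x)\partial+\delta(x)$. Applying $\iota^*$ gives
$$Gx=xG+\delta(x^*)^*\partial+L(x).\tag{7}$$
In particular,
$$G(a_{\beta,\xi}^*\eta)=a_{\beta,\xi}^*G\eta+\delta(a_{\beta,\xi})^*\partial\eta+a_{\beta,G\xi}^*\eta.\tag{8}$$

### 2.3. Null nets

For $\gamma\in\mathcal P$, the resolvent $(\epsilon-\gamma)^{-1}=\int_0^\infty e^{-t}\exp_\star(t\gamma)\,dt$ is a state. Call a net $(\gamma_n)$ in $\mathcal P$ *null* if $(\epsilon-\gamma_n)^{-1}\to\epsilon$ weak\*.

For a bounded dissipative operator $G$ put $\theta_G(\xi)=\inf_\zeta(\|\xi-\zeta\|+\|G\zeta\|)$. Since $(1-G)^{-1}$ is a contraction,
$$\tfrac12\|(1-G)^{-1}\xi-\xi\|\le\theta_G(\xi)\le2\|(1-G)^{-1}\xi-\xi\|.\tag{9}$$

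**Lemma 3.** *Let $(G_n)$ be any one of the nets $\rho(\gamma_n)$, $\rho(\gamma_n)^*$, $\tilde\rho(\gamma_n)$. Then $(\gamma_n)$ is null if and only if $\theta_{G_n}(\xi)\to0$ for every $\xi\in H$.*

*Proof.* For states $\phi_n$, weak\* convergence to $\epsilon$ is equivalent to weak convergence to $1$ of any one of $\rho(\phi_n)$, $\rho(\phi_n)^*$, $\tilde\rho(\phi_n)$. To see this, use (F1) and test on vectors entire for $\nabla$. Contractions that converge weakly to $1$ converge strongly. Now use (9). ∎

A *neighbourhood* is a set
$$\mathcal U_X=\{\gamma\in\mathcal P:\theta_{\rho(\gamma)}(\xi)\le1\text{ for all }\xi\in X\},\qquad X\subset H\text{ finite}.$$
Since $\theta_G$ is a seminorm, a net is null exactly when it eventually lies in each neighbourhood. The definition of $\theta_G$ also gives:

**(Absorption)** If $\limsup_n\|\rho(\gamma_n)\zeta\|<\infty$ for a dense set of $\zeta$, then for each neighbourhood $\mathcal U$ there is $\kappa>0$ such that $\kappa\gamma_n\in\mathcal U$ eventually.

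## 3. One semigroup, without symmetry

Fix $\mu$. Let $G_\mu$ be the generator of the contraction semigroup $S_t=\rho(\mu_t)$, and put $M_u=u^{-1}\int_0^uS_t\,dt$. By (F2), $M_u$ commutes with $T$ and $M_u^*$ commutes with $T^*$.

Put $\gamma_t=(\mu_t-\epsilon)/t\in\mathcal P$. A subscript $t$ marks the objects of §2.2 belonging to $\gamma_t$. For $\zeta\in D(G_\mu)$ we have $\|\rho(\gamma_t)\zeta\|\le\|G_\mu\zeta\|$. So for each neighbourhood $\mathcal U$ there is $\kappa>0$ with
$$\kappa\gamma_t\in\mathcal U\quad\text{for all }t>0.\tag{10}$$
By (3), on $D(G_\mu)$ and $D(G_\mu^*)$ respectively,
$$\|\partial_t\zeta\|^2\le2\|\zeta\|\|G_\mu\zeta\|,\qquad\|\partial_t\zeta\|^2\le2\|\zeta\|\|G_\mu^*\zeta\|.\tag{11}$$
On $A^\#$ define $\|a\|_\mu=\sup_{t>0}\|c_t(a)\|\in[0,\infty]$. This is a lower semicontinuous seminorm that vanishes on constants.

Let $\mathcal C_\mu$ be the span of the $a_{\beta,\xi}$ with $\beta\in D(T^*)$, $\xi\in D(T)$ and $\xi,T\xi\in D(G_\mu)$. It is self-adjoint by (1). It is dense because every $\xi\in M_uD(T)$ qualifies. It lies in $D(\mathcal L_\mu)$ and is invariant under the semigroup, so it is a core for $\mathcal L_\mu$ [EN, II.1.7]. Let $\mathcal A_\mu$ be the \*-algebra it generates.

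**Lemma 4.** *If $a\in\mathcal A_\mu$, then $\|a\|_\mu<\infty$ and $\|c_t(a)\|$ converges as $t\to0$.*

*Proof.* By (4) and (11), $a=a^Y_{\beta,\xi}$ for some $Y,\beta,\xi$ with $\sup_t\|\partial_t\xi\|<\infty$. By (6), $c_t(a)$ and $\delta_t(a)$ are bounded in $t$. This holds for all elements of $\mathcal A_\mu$, so (5) and induction on word length show that $L_t(a)$ is bounded too.

Put $a'=a-\epsilon(a)1$ and $g(t)=\mu_t(a'^*a')=t\|c_t(a)\|^2$. The function $g$ is continuous and $g(0)=0$. By (5),
$$\frac{g(u+t)-g(u)}t=2\operatorname{Re}\mu_u\big(a'^*L_t(a)\big)+\mu_u\big(\delta_t(a)^*\delta_t(a)\big).$$
The first term is at least $-Cg(u)^{1/2}$. The second equals $t^{-1}(\mu_u\otimes\mu_t)(|\Delta(a)-a\otimes1|^2)$. By the Schwarz inequality for $\mu_u\otimes\mathrm{id}$, it is at least $\|c_t(a_u)\|^2$, where
$$a_u=(\mu_u\otimes\mathrm{id})\Delta(a)=a^Y_{\rho_Y(\mu_u)^*\beta,\xi}.$$
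By (6), $\|c_t(a_u-a)\|\le C\|\rho_Y(\mu_u)^*\beta-\beta\|$. Therefore
$$\frac{g(u+t)-g(u)}t\ge\frac{g(t)}t-\sigma(u),$$
where $\sigma$ is independent of $t$ and $\sigma(u)\to0$ as $u\to0$.

Fix $s>0$, average over $u=0,t,\dots,(\lfloor s/t\rfloor-1)t$, and let $t\to0$. This gives
$$\frac{g(s)}s\ge\limsup_{t\to0}\frac{g(t)}t-\sup_{u\le s}\sigma(u).$$
Letting $s\to0$ shows that $g(t)/t$ converges. ∎

Define
$$\mathcal J_\mu=\Big\{x\in A^\#:\epsilon(x)=0,\ \inf_{a\in\mathcal A_\mu}\|x-a\|_\mu=0\Big\},$$
$$\mathcal E_\mu=A\cap\big(\mathbb C1+\mathcal A_\mu+\operatorname{span}\mathcal J_\mu^*\mathcal J_\mu\big).$$

**Proposition 5.** *$\mathcal J_\mu$ is a left ideal of $A^\#$, and $\mathcal E_\mu$ is a \*-subalgebra of $D(\gamma_\mu)$. If $\gamma_{\mu'}$ extends $\gamma_\mu|_{\mathcal C_\mu}$, where $\mu'$ need not consist of states, then $\mu'=\mu$.*

*Proof.* If $\epsilon(x)=0$, then $\|yx\|_\mu\le\|y\|\|x\|_\mu$. Since $\mathbb C1+\mathcal A_\mu$ is a dense subalgebra of $A^\#$, it follows that $\mathcal J_\mu$ is a left ideal. It contains $a-\epsilon(a)1$ for each $a\in\mathcal A_\mu$, so $\mathcal E_\mu$ is a \*-algebra.

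By Lemma 4, polarisation and uniform approximation, $\gamma_t(x^*y)=\langle c_t(x),c_t(y)\rangle$ converges for $x,y\in\mathcal J_\mu$. Also $\gamma_t$ converges on $\mathbb C1+\mathcal C_\mu$. Since $\mathcal A_\mu\subset\mathbb C1+\mathcal C_\mu+\operatorname{span}\mathcal J_\mu^*\mathcal J_\mu$, we get $\mathcal E_\mu\subset D(\gamma_\mu)$.

For every $\nu\in A^*$, the operator $\rho(\nu)^*$ preserves $D(T^*)$, so $(\nu\otimes\mathrm{id})\Delta$ preserves $\mathcal C_\mu$. If $\gamma_{\mu'}$ extends $\gamma_\mu|_{\mathcal C_\mu}$, it follows that
$$t^{-1}\big((\mathrm{id}\otimes\mu'_t)\Delta(a)-a\big)\to\mathcal L_\mu a\quad\text{weakly},\qquad a\in\mathcal C_\mu.$$
The weak generator of a $C_0$-semigroup equals its generator [Pa, §2.1]. So $\mathcal L_{\mu'}$ agrees with $\mathcal L_\mu$ on a core of the latter, and $\mu'=\mu$. ∎

## 4. Simultaneous regularisation

**Proposition 6.** *Suppose each $\gamma\in\mathcal P$ is assigned a nonempty norm-bounded set $F(\gamma)\subset\mathcal P$. Put $p_\gamma(\xi)=\sup_{\gamma'\in F(\gamma)}\|\rho(\gamma')\xi\|$, and assume:*

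- *(a) If $(\gamma_n)$ is null and $\gamma_n'\in F(\gamma_n)$, then $(\gamma'_n)$ is null.*
- *(b) $p_\gamma(\nabla^{it}\xi)\le e^{2\pi|t|}p_\gamma(\xi)$.*
- *(c) Either $\mathbb G$ is regular, or there is a constant $C$ such that $\|[\nabla^{it},\rho(\gamma')]\xi\|\le C|t|\,p_\gamma(\xi)$ for all $\gamma$, $\gamma'\in F(\gamma)$, $\xi\in H$ and $|t|\le1$.*

*Then the vectors $\xi$ such that $\sup_{\gamma\in\mathcal U}p_\gamma(\xi)<\infty$ for some neighbourhood $\mathcal U$ are dense in $H$.*

*Proof.* These vectors form a subspace. Suppose it misses a closed ball centred at a unit vector $\xi_0$. The ball is weakly compact and the sets $\{p_\gamma\le1\}$ are weakly closed. Hence each $\mathcal U_X$ has a finite subset $\Gamma_X$ such that $\max_{\gamma\in\Gamma_X}p_\gamma>1$ on the ball.

Order the finite sets $X$ by inclusion and write $n$ for this index. Put
$$F_n=\bigcup_{\gamma\in\Gamma_n}F(\gamma),\qquad p_n=\max_{\gamma\in\Gamma_n}p_\gamma.$$
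Each $p_n$ is a continuous seminorm. All limits in $n$ are taken along a fixed ultrafilter containing the tails.

For a family $s=(s_n)$ in $[0,1]$ define
$$d_s(\xi)=\lim_n\inf_\zeta\big(\|\xi-\zeta\|+s_np_n(\zeta)\big),\qquad E_s=\ker d_s.$$
Then $d_s$ is a seminorm with $d_s\le\|\cdot\|$. The closed subspace $E_s$ consists of the norm limits of nets $(\eta_n)$ with $s_np_n(\eta_n)\to0$. Any two families $s$ are comparable along the ultrafilter, so the $E_s$ form a chain. We have $E_0=H$ and $d_1(\xi_0)>0$. We need two further facts.

*Intermediate values.* The function $t\mapsto\inf_\zeta(\|\xi-\zeta\|+tp_n(\zeta))$ is concave and lies between $0$ and $tp_n(\xi)$, so it is continuous on $[0,\infty)$. Hence, for finitely many vectors $\xi_j$, the sum $\sum_jd_{s'}(\xi_j)$ takes every value in $[0,\sum_jd_s(\xi_j)]$ as $s'\le s$ varies.

*Compact operators.* For every compact linear or antilinear operator $k$,
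$$\|kG\xi\|\le o(1)\,(\|\xi\|+\|G\xi\|),\qquad\text{uniformly in }\xi\in H,\ G\in\rho(s_nF_n).\tag{12}$$
Indeed, $|\langle\beta,G\xi\rangle|\le\theta_{G^*}(\beta)(\|\xi\|+\|G\xi\|)$, and $\sup_G\theta_{G^*}(\beta)\to0$ by (a) and Lemma 3. Now approximate $k$ by operators of finite rank.

Combining (12) with (2), (3) and (6) gives the following estimate. Let $\eta_n$ be bounded and norm convergent, and let $\xi_n$ and $s_np_n(\xi_n)$ be bounded. Then $\|\partial\eta_n\|^2\le o(1)(1+s_np_n(\eta_n))$, and the last two terms of (8) satisfy
$$\|\delta(a_{\beta,\xi_n})^*\partial\eta_n\|+\|a^*_{\beta,G\xi_n}\eta_n\|\le o(1)\,\big(1+s_np_n(\eta_n)\big),\tag{13}$$
uniformly over $s_nF_n$.

**Step 1. There is $s$ with $0\ne E_s\ne H$.**

Let $e$ be the projection onto $\mathbb C\xi_0$. By Lemma 1 there is a finite sum
$$k=\sum_{j\ge1}y_j\,a^*_{\beta_j,\xi_j}f_j,\qquad\|k-e\|<\tfrac1{10},$$
where $y_j\in C_0(\widehat{\mathbb G})$ and $f_j=\int g_j(t)\nabla^{it}dt$ with $g_j\in C_c^\infty(\mathbb R)$. By (b),
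$$p_n(f_j\eta)\le Cp_n(\eta),\qquad p_n((\nabla^{it}-1)f_j\eta)\le C|t|\,p_n(\eta)\quad(|t|\le1).\tag{14}$$

Let $\sigma>0$ be small, depending only on the data $y_j,\beta_j,g_j$. Choose $s$ with $0<\sum_{j\ge0}d_s(\xi_j)<\sigma$. Then $E_s\ne H$. For almost all $n$ choose $\xi_{j,n}$ with
$$\|\xi_{j,n}-\xi_j\|+s_np_n(\xi_{j,n})<\sigma,$$
and put
$$k_n=\sum_{j\ge1}y_j\,a^*_{\beta_j,\xi_{j,n}}f_j=e+l_n.$$
If $\sigma$ is small enough, then $\|l_n\|\le1/5$. The vectors $\xi_{j,n}$ converge weakly, so $l_n$ converges strongly by (2).

The circle $|\lambda-1|=1/2$ lies in the resolvent set of $e+tl_n$ for $0\le t\le1$. So the corresponding Riesz projection of $k_n$ has rank one, and $k_n$ has an eigenvalue $\lambda_n$ with $|\lambda_n-1|<1/2$. The eigenvalue equation is $(\lambda_n-l_n)\eta=e\eta$. Hence
$$\eta_n=(\lambda_n-l_n)^{-1}\xi_0$$
is an eigenvector. By the Neumann series, $\eta_n$ converges in norm to a nonzero vector.

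It remains to prove that $m_n:=s_np_n(\eta_n)$ tends to $0$. Let $G\in\rho(s_nF_n)$. It commutes with each $y_j$. Applying (8), (13) and (14) to $\lambda_n\eta_n=k_n\eta_n$ gives
$$\tfrac12\|G\eta_n\|\le\sum_j\|y_ja^*_{\beta_j,\xi_j}Gf_j\eta_n\|+C_1\sigma m_n+o(1)(1+m_n),\tag{15}$$
where $C_1$ depends only on $y_j,\beta_j,g_j$.

The sum in (15) is also $o(1)(1+m_n)$. If $\mathbb G$ is regular, this follows from (12), because $y_ja^*_{\beta_j,\xi_j}$ is compact. Otherwise (c) and (14) give
$$\|(\nabla^{it}-1)Gf_j\eta_n\|\le C|t|m_n\qquad(|t|\le1).$$
So inserting $t^{-1}\int_0^t\nabla^{iu}du$ in front of $G$ changes the sum by at most $Ctm_n$. After this insertion, (12) applies by Lemma 1. As $t\in(0,1]$ is arbitrary, the claim follows.

Taking the supremum over $G$ in (15) gives $\frac12m_n\le C_1\sigma m_n+o(1)(1+m_n)$. With $\sigma<1/(4C_1)$ this forces $m_n\to0$. Thus $E_s\ne0$.

**Step 2. If $E_s\ne0$ and $P$ is the projection onto it, then**
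$$d_s(\xi)=\operatorname{dist}(\xi,E_s),\qquad(P\otimes1)\Delta_N(P)=(1\otimes P)\Delta_N(P).\tag{16}$$

Consider the weak limits of bounded nets $(\xi_n)$ for which $s_np_n(\xi_n)$ is bounded. Let $Q\ge P$ be the projection onto the closure of this space. The ranges of $P$ and $Q$ are invariant under $N'$ and, by (b), under $\nabla^{it}$. So $P,Q\in N$, and both commute with $\nabla^{it}$.

Let $\xi$ be the weak limit of such a net $(\xi_n)$. Let $\eta_n\to\eta\in E_s$ with $s_np_n(\eta_n)\to0$. By (2), $a^*_{\beta,\xi_n}\eta_n\to a^*_{\beta,\xi}\eta$ in norm. By (8) and (13), $s_np_n(a^*_{\beta,\xi_n}\eta_n)\to0$. Hence
$$a_{\beta,\xi}^*E_s\subset E_s\qquad(\beta\in H,\ \xi\in QH).\tag{17}$$

For projections $e_1,e_2,e_3\in N$ commuting with $\nabla^{it}$, let $[e_1,e_2,e_3]$ denote the statement $\Delta_N(e_3)(e_1\otimes e_2)=0$. Equivalently, $e_3a_{\beta,\xi}e_2=0$ for all $\beta\in H$ and $\xi\in e_1H$. Write $\bar e_j=Je_jJ$. There are two rules:
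$$[e_1,e_2,e_3]\Rightarrow[\bar e_1,e_3,e_2],\qquad [e_1,e_2,e_3]\Rightarrow[\bar e_2,\bar e_1,\bar e_3].$$
The first follows by taking adjoints and using (1), since $T(e_1H\cap D(T))$ is dense in $\bar e_1H$. The second follows by applying the unitary antipode of $N$.

Now (17) says $[Q,P^\perp,P]$. The first rule gives $[\bar Q,P,P^\perp]$, that is,
$$\bar Q\otimes P\le\Delta_N(P).\tag{18}$$
In particular $\bar P\otimes P\le\Delta_N(P)$, and the second rule gives $\bar P\otimes P\le\Delta_N(\bar P)$. Put $P_1=P\wedge\bar P$. Then $\bar P\otimes P\le\Delta_N(P_1)$, so $P_1\ne0$.

We have $\bar P_1=P_1$ and $[P_1,P_1,P_1^\perp]$. The two rules give, in turn, $[P_1,P_1^\perp,P_1]$ and $[P_1^\perp,P_1,P_1]$. The last statement, together with $\bar P\otimes P_1\le\Delta_N(P_1)$, forces $\bar P\le P_1$. Hence $P=\bar P=P_1$ and
$$\Delta_N(P)(P\otimes P^\perp)=0=\Delta_N(P)(P^\perp\otimes P).$$
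This proves the second identity in (16). Together with (18) it gives $\bar Q\le P$, so $Q=P$.

Finally, take near-minimisers $\zeta_n$ in the definition of $d_s(\xi)$. Their weak limit lies in $QH=E_s$, so $d_s(\xi)\ge\operatorname{dist}(\xi,E_s)$. The reverse inequality holds because $d_s\le\|\cdot\|$.

**Step 3. A contradiction.**

Fix $s$ from Step 1, and let $P$ be the projection onto $E_s$. By (F3) there is a vector $\Theta$ in the range of $\Delta_N(P)$ with $(P^\perp\otimes1)\Theta\ne0$. Let $\Psi$ be the compact antilinear map $\xi\mapsto(\langle\xi|\otimes1)\Theta$.

For $s'\le s$, the projection $P'$ onto $E_{s'}$ dominates $P$. So (16) gives $(P'\otimes1)\Theta=(1\otimes P')\Theta$, which says $\Psi P'=P'\Psi$. Thus the positive compact operator $\Psi^*\Psi$ commutes with every $P'$. It is nonzero on $E_s^\perp$, so its restriction there has a finite-dimensional eigenspace $Z\neq0$. This space reduces every $P'$.

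The spaces $Z\cap E_{s'}$, for $s'\le s$, form a finite chain containing $Z$. Choose a unit vector $\zeta$ in its smallest nonzero member. By (16), $d_{s'}(\zeta)\in\{0,1\}$ for every $s'\le s$, and $d_s(\zeta)=1$. This contradicts the intermediate value property. ∎

## 5. Proof of Theorem A

We apply Proposition 6 to obtain a common Hölder estimate. Using that estimate on both vectors of a coefficient will then suffice.

**Lemma 7.** *There is a dense set of $\xi\in H$ such that $b_{\mu_t}(\xi)=O(t^{2/3})$ for every convolution semigroup $\mu$.*

*Proof.* For $\gamma\in\mathcal P$ and $u>0$ put
$$B=-\operatorname{Re}\tilde\rho(\gamma)\ge0,\qquad \phi_u=\exp_\star\big(\tfrac u2(\gamma+\gamma\circ R)\big).$$
Then $\tilde\rho(\phi_u)=e^{-uB}$. Write $b_u=b_{\phi_u}$ and define
$$h_\gamma(\xi)=\sup_{u>0}u^{-1/3}b_u(\xi)^{1/2}.$$
Since $1-e^{-x}\le x^{2/3}$, we have $h_\gamma(\xi)\le\|B^{1/3}\xi\|<\infty$.

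Let $w(z)=\pi^{-1/2}e^{-z^2}$, and set
$$\gamma_{u,t}=\int(\phi_u-\epsilon)\circ\tau_s\;w(s-t)\,ds\in\mathcal P,\qquad G_{u,t}=\rho(\gamma_{u,t})=\nabla^{it}G_{u,0}\nabla^{-it},$$
$$F(\gamma)=\{e^{-2\pi|t|}u^{-1/3}\gamma_{u,t}:u>0,\ t\in\mathbb R\}.$$
This set is bounded, because $\|\phi_u-\epsilon\|\le\min(2,u\|\gamma\|)$. Condition (b) holds by construction. We show that $p_\gamma$ and $h_\gamma$ are equivalent, with absolute constants.

*Upper bound.* Put $X_{u,s}=\nabla^{is}(1-e^{-uB})\nabla^{-is}$. Shifting the contour gives
$$G_{u,t}=-\int X_{u,s}\,w(s-t-i/4)\,ds.$$
By Lemma 2, $\|X_{u,s}\xi\|\le e^{\pi|s|}b_u(\xi)^{1/2}$. Therefore
$$\|G_{u,t}\xi\|+\big\|\tfrac{d}{dt}G_{u,t}\xi\big\|\le Ce^{\pi|t|}b_u(\xi)^{1/2}.\tag{19}$$
In particular $p_\gamma\le Ch_\gamma$.

*Lower bound.* Consider the positive operator
$$X_u=\int X_{u,s}\,(w*w)(s)\,ds=-\int G_{u,t}\,w(t+i/4)\,dt.$$
The first expression and Lemma 2 give $C^{-1}b_u(\zeta)\le\langle\zeta,X_u\zeta\rangle\le Cb_u(\zeta)$. The second gives $\|X_u\xi\|\le Cu^{1/3}p_\gamma(\xi)$.

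Let $m\ge1$ and $\xi'=e^{-muB}\xi$. Functional calculus, with $xe^{-2x}\le1-e^{-x}$, gives
$$\|\xi-\xi'\|^2\le b_{mu}(\xi),\qquad b_u(\xi')\le m^{-1}b_{mu}(\xi).$$
Hence
$$\begin{aligned}b_u(\xi)&\le C\big(\|\xi-\xi'\|\,\|X_u\xi\|+b_u(\xi')^{1/2}b_u(\xi)^{1/2}\big)\\&\le Cu^{2/3}\big(m^{1/3}h_\gamma(\xi)p_\gamma(\xi)+m^{-1/6}h_\gamma(\xi)^2\big).\end{aligned}$$
Divide by $u^{2/3}$, take the supremum over $u$, and fix $m$ large. This gives $h_\gamma\le Cp_\gamma$.

*Conditions (a) and (c).* We have $[\nabla^{is},G_{u,t}]=\nabla^{is}(G_{u,t}-G_{u,t-s})$. So (c) follows from (19) and $h_\gamma\le Cp_\gamma$.

For (a), let $(\gamma_n)$ be null and $\xi\in H$. By Lemma 3 there are $\zeta_n\to\xi$ with $\tilde\rho(\gamma_n)\zeta_n\to0$. Then
$$p_{\gamma_n}(\zeta_n)\le C\|B_n^{1/3}\zeta_n\|\le C\langle\zeta_n,B_n\zeta_n\rangle^{1/3}\|\zeta_n\|^{1/3}\to0.$$
By Lemma 3 again, this gives (a).

*Conclusion.* By Proposition 6, for a dense set of $\xi$ the quantity $h_\gamma(\xi)$ is bounded on some neighbourhood $\mathcal U$. Given $\mu$, take $\kappa$ as in (10), and put $\gamma=\kappa\gamma_t$ and $u=t/\kappa$. Then $uB=1-\operatorname{Re}\tilde\rho(\mu_t)$ has spectrum in $[0,2]$, where $x\le3(1-e^{-x})$. Thus
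$$b_{\mu_t}(\xi)\le3(t/\kappa)^{2/3}\sup_{\gamma\in\mathcal U}h_\gamma(\xi)^2.\qquad∎$$

Let $\mathcal H$ be the space of vectors $\xi$, entire for $\nabla$, such that
$$\operatorname{Re}\langle\nabla^z\xi,(1-\rho(\mu_t))\nabla^z\xi\rangle=O(t^{2/3})\quad\text{for every }z\in\mathbb C\text{ and every }\mu.$$
It is invariant under every $\nabla^z$. It is invariant under $J$ by (F2), because $(\mu_t\circ R)$ is also a convolution semigroup. Hence it is invariant under $T$ and $T^*$.

The space $\mathcal H$ is dense. Indeed, let $\zeta$ be entire and $\phi$ a state. Then
$$\begin{aligned}\operatorname{Re}\langle\zeta,(1-\rho(\phi))\zeta\rangle&\le\operatorname{Re}\langle\zeta,(2-\rho(\phi+\phi\circ R))\zeta\rangle\\&=2\operatorname{Re}\langle\nabla^{-1/4}\zeta,(1-\operatorname{Re}\tilde\rho(\phi))\nabla^{1/4}\zeta\rangle\\&\le2\,b_\phi(\nabla^{-1/4}\zeta)^{1/2}\,b_\phi(\nabla^{1/4}\zeta)^{1/2}.\end{aligned}$$
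Take $\xi_0$ as in Lemma 7 and put $\xi=\int w(s)\nabla^{is}\xi_0\,ds$. Then $\nabla^z\xi=\int w(s+iz)\nabla^{is}\xi_0\,ds$, so Lemma 2 gives $b_\phi(\nabla^z\xi)\le C_zb_\phi(\xi_0)$. Thus $\xi\in\mathcal H$. Density follows because $\int w(s)\nabla^{is}ds=\exp(-(\log\nabla)^2/4)$ has dense range.

**Lemma 8.** *If $\beta,\xi\in\mathcal H$, then $a_{\beta,\xi}-\langle\beta,\xi\rangle1\in\mathcal J_\mu$ for every $\mu$.*

*Proof.* Every $\zeta\in\mathcal H$ satisfies $\|(1-S_t)\zeta\|+\|(1-S_t^*)\zeta\|=O(t^{1/3})$. Write $\xi=\sum_{n\ge0}\xi_n$, where
$$\xi_0=M_1\xi,\qquad \xi_n=(M_{2^{-n}}-M_{2^{1-n}})\xi\quad(n\ge1).$$
Write $\beta=\sum_{m\ge0}\beta_m$ in the same way, using $M_u^*$. Then $a_{\beta_m,\xi_n}\in\mathcal C_\mu$. Since $G_\mu M_u=(S_u-1)/u$, we have
$$\|\xi_n\|+\|T\xi_n\|\le C2^{-n/3},\qquad\|G_\mu\xi_n\|\le C2^{2n/3},$$
$$\|\beta_m\|+\|T^*\beta_m\|\le C2^{-m/3},\qquad\|G_\mu^*T^*\beta_m\|\le C2^{2m/3}.$$
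Apply (6) and (11) to $a_{\beta_m,\xi_n}$, and again to its other expression $a^*_{T^*\beta_m,T\xi_n}$. This gives
$$\|a_{\beta_m,\xi_n}\|_\mu\le C\min\big(2^{-m/3+n/6},\,2^{-n/3+m/6}\big)\le C2^{-(m+n)/12}.$$
The series $\sum_{m,n}a_{\beta_m,\xi_n}$ converges to $a_{\beta,\xi}$ in norm. By this bound and lower semicontinuity, it also converges in $\|\cdot\|_\mu$. ∎

*Proof of Theorem A.* Let $I$ be the algebra generated by the elements $a_{\beta,\xi}-\langle\beta,\xi\rangle1$ with $\beta,\xi\in\mathcal H$. It is a dense \*-subalgebra of $A^\#\cap\ker\epsilon$. It is invariant under $R$ and $\tau$, because (F2) gives
$$R(a_{\beta,\xi})=a_{J\xi,J\beta},\qquad\tau_t(a_{\beta,\xi})=a_{\nabla^{-it}\beta,\nabla^{-it}\xi}.$$
Put
$$\mathcal E=A\cap(\mathbb C1+\operatorname{span}I\cdot I).$$
A C\*-algebra is spanned by its products, so $\mathbb C1+\operatorname{span}I\cdot I$ is a dense unital \*-subalgebra of $A^\#$. Subtracting scalars if $A$ is not unital, we see that $\mathcal E$ is dense in $A$.

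By Lemma 8 and Proposition 5, $I=I^*\subset\mathcal J_\mu$ for every $\mu$. Hence $\mathcal E\subset\mathcal E_\mu\subset D(\gamma_\mu)$. The algebra $\mathcal E_\mu$ contains the core $\mathcal C_\mu$, and uniqueness is in Proposition 5. ∎

## 6. Proof of Theorem B

Assume from now on that $\mathbb G$ is regular.

### 6.1. Smooth vectors

Call a vector $\xi$ of a representation $Y$ *smooth* if $\|\rho_Y(\gamma)\xi\|$ is bounded on some neighbourhood. In that case call each $a^Y_{\beta,\xi}$ a *smooth coefficient*. Let $\mathcal D\subset H$ be the space of smooth vectors of $V$, and put
$$\mathcal D^\sharp=\{\xi\in\mathcal D\cap D(T):T\xi\in\mathcal D\}.$$

The space $\mathcal D$ is dense. To see this, apply Proposition 6 to $F(\gamma)=\{e^{-2\pi|t|}\gamma\circ\tau_t:t\in\mathbb R\}$. Only (a) needs checking.

Let $(\gamma_n)$ be null and $t_n\in\mathbb R$. Put $\kappa_n=e^{-2\pi|t_n|}$ and $\phi_n=(\epsilon-\kappa_n\gamma_n)^{-1}$. Given $\xi$, choose $\zeta_n\to\xi$ with $\tilde\rho(\gamma_n)\zeta_n\to0$. By Lemma 2,
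$$b_{\phi_n\circ\tau_{t_n}}(\zeta_n)\le\kappa_n^{-1}b_{\phi_n}(\zeta_n)\le\|\zeta_n\|\,\|\tilde\rho(\gamma_n)\zeta_n\|\to0.$$
So $\tilde\rho(\phi_n\circ\tau_{t_n})\to1$ strongly. Since $\phi_n\circ\tau_{t_n}$ is the resolvent of $\kappa_n\gamma_n\circ\tau_{t_n}$, this proves (a).

**Lemma 9.** *If $\xi$ is smooth, then $\|\partial\xi\|$ and $r(\xi)$ are bounded on some neighbourhood. Tensor products of smooth vectors are smooth.*

*Proof.* By (3) and (4), it suffices to bound $r(\xi)$. Fix $\pi$, and write $\gamma^v$ for the generator given by $v\in K$.

For large $m$, the state $\epsilon+t\gamma^v/m$ is the vector state of $\epsilon\oplus\pi$ at
$$u_m(v)=\sqrt{1-t\|v\|^2/m}\ \oplus\ \sqrt{t/m}\,v.$$
Its $m$-th convolution power is the vector state at $u_m(v)^{\otimes m}$, in a representation independent of $v$. For unit vectors $u,u'$, the vector states at $u^{\otimes m}$ and $u'^{\otimes m}$ differ in norm by at most
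$$2(1-|\langle u,u'\rangle|^{2m})^{1/2}\le2\sqrt m\,\|u-u'\|.$$
Letting $m\to\infty$ gives, for $w\in K$,
$$\|\exp_\star(t\gamma^{v+w})-\exp_\star(t\gamma^v)\|\le2\sqrt t\,\|w\|.$$
Hence the two resolvents differ by at most $2\|w\|$.

By (9), for every $\mathcal U$ there are $\mathcal U'$ and $\sigma>0$ such that $\gamma^v\in\mathcal U'$ and $\|w\|\le\sigma$ imply $\gamma^{v+w}\in\mathcal U$. The bound on $r(\xi)$ now follows from the polarisation identity
$$\iota^*(U-1)(\xi\otimes w)=\tfrac14\sum_{j=0}^3i^{-j}\rho_Y(\gamma^{v+i^jw})\xi.\qquad∎$$

For $x$ in $A$ or in $B(H)$, put
$$\|x\|_{\mathcal U}=\|x\|+\sup_{\gamma\in\mathcal U}\big(\|L(x)\|+\|\delta(x)\|+\|\delta(x^*)\|\big).$$
By (5), $\|xy\|_{\mathcal U}\le\|x\|_{\mathcal U}\|y\|_{\mathcal U}$. By (3) and (7), for $x\in B(H)$,
$$\|Gx\zeta\|\le\|x\|_{\mathcal U}(\|\zeta\|+\|G\zeta\|)\qquad(G\in\rho(\mathcal U)).\tag{20}$$
So $x\mathcal D\subset\mathcal D$ whenever $\|x\|_{\mathcal U}<\infty$ for some $\mathcal U$. By (6) and Lemma 9, each $\xi\in\mathcal D$ has a neighbourhood $\mathcal U$ such that $\|a_{\beta,\xi}\|_{\mathcal U}\le C\|\beta\|$ for all $\beta$.

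In a word in the generators of $\mathcal S$, we can approximate each factor $a^*_{\beta,\xi}$ by $a^*_{\beta',\xi}=a_{T^*\beta',T\xi}$ with $\beta'\in D(T^*)$. By Lemma 9 the resulting word is a smooth coefficient. This proves:

**(Approximation)** For each $a\in\mathcal S$ there is $\mathcal U$ such that $a$ is a $\|\cdot\|_{\mathcal U}$-limit of smooth coefficients belonging to $\mathcal S$.

### 6.2. Mollifiers

**Lemma 10.** *There are a neighbourhood $\mathcal U_0$ and a net of finite-rank operators $f_\lambda$ with ranges in $\mathcal D^\sharp$, such that $f_\lambda\to1$ strongly and $\sup_\lambda\|f_\lambda\|_{\mathcal U_0}<\infty$. In particular $\mathcal D^\sharp$ is dense.*

*Proof.* Fix a unit vector $\eta\in\mathcal D$ and a neighbourhood $\mathcal U_0$ on which $\|G\eta\|$, $\|\partial\eta\|$ and $r(\eta)$ are bounded. Let $p$ be the projection onto the span of finitely many orthonormal vectors $e_j\in H_0$. Put $\Pi=V^*(p\otimes1)V$ and
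$$x=\sum_ja^*_{e_j,\eta}a_{e_j,\eta}=(\langle\eta,\cdot\,\eta\rangle\otimes\mathrm{id})(\Pi)\in C_0(\mathbb G).$$
Then $0\le x\le1$, and $x\to1$ strongly as $p\uparrow1$. The operator $\alpha(x)$ is the same slice of $U_{13}^*\Pi_{12}U_{13}$. Substituting $U\iota=\iota+\partial$ gives, independently of $p$,
$$\|\delta(x)\|\le\|\partial\eta\|+r(\eta),\qquad\|L(x)\|\le2\|G\eta\|+\|\partial\eta\|^2.$$

By (F4) choose contractions $y=y_\beta$ with $yy^*\to1$ strongly, and put $k=xyy^*x$. These operators are positive contractions and tend to $1$ strongly. They are compact by regularity, and $\|k\|_{\mathcal U_0}$ is uniformly bounded.

Applying (5) to $(e^{itk/m})^m$ and letting $m\to\infty$ gives
$$\|\delta(e^{itk})\|\le|t|\|\delta(k)\|,\qquad\|L(e^{itk})\|\le|t|\|L(k)\|+t^2\|\delta(k)\|^2.$$
Fix $f\in C_c^\infty(0,2)$ with $f(1)=1$. By Fourier inversion, $\|f(k)\|_{\mathcal U_0}$ is uniformly bounded. The operators $f(k)$ have finite rank and tend to $1$ strongly. We take them as the $f_\lambda$.

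Since $\mathcal D$ is dense, the finite-dimensional range of $f(k)$ equals $f(k)\mathcal D\subset\mathcal D$. The operator $k$ maps this range onto itself. So it suffices to show $k\mathcal D\subset\mathcal D^\sharp$.

Let $\zeta\in\mathcal D$ and $z=a_{\beta,y^*x\zeta}$. By (F4), $k\zeta=\Lambda(xz)$. Moreover $(xz)^*$ is square integrable, with
$$\Lambda((xz)^*)=\sum_jz^*a^*_{e_j,\eta}\,y_{e_j}\eta.$$
Both vectors lie in $\mathcal D$ by (20). ∎

**Lemma 11.** *Let $(\gamma_n)$ be a net in $\mathcal P$ and $G_n=\rho(\gamma_n)$. Suppose that $G\xi:=\lim_nG_n\xi$ exists in norm for all $\xi\in\mathcal D^\sharp$, and that $G_n^*\beta$ converges in norm for a dense set of $\beta$. Then the closure $\bar G$ generates a contraction semigroup, and $e^{tG_n}\to e^{t\bar G}$ strongly.*

*Proof.* The operator $G$ is densely defined and dissipative, hence closable. By absorption, $\kappa\gamma_n\in\mathcal U_0$ eventually, for some $\kappa>0$.

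Given $\zeta\in H$, put $\xi_n=(1-G_n)^{-1}\zeta$, and pass to a subnet with $\xi_n\to\xi$ weakly. Then $f_\lambda\xi_n\to f_\lambda\xi$ inside a finite-dimensional subspace of $\mathcal D^\sharp$. So (20) gives
$$\|Gf_\lambda\xi\|=\lim_n\|G_nf_\lambda\xi_n\|\le C\|\zeta\|,$$
with $C$ independent of $\lambda$. The graph of $\bar G$ is weakly closed, so $\xi\in D(\bar G)$.

For $\beta$ in the given dense set, $G_n^*\beta\to G^*\beta$. Hence
$$\langle\beta,\zeta\rangle=\lim_n\langle(1-G_n^*)\beta,\xi_n\rangle=\langle\beta,(1-\bar G)\xi\rangle.$$
Thus $1-\bar G$ is onto, and the Lumer–Phillips theorem shows that $\bar G$ generates a contraction semigroup.

For the convergence, let $\xi\in D(\bar G)$ and $\sigma>0$. On $[0,t]$ choose a piecewise linear path $\xi(u)$ with vertices in $\mathcal D^\sharp$ such that, away from the vertices,
$$\|\xi(u)-e^{u\bar G}\xi\|+\|\xi'(u)-G\xi(u)\|\le\sigma.$$
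Differentiating $e^{(t-u)G_n}\xi(u)$ gives $\limsup_n\|e^{tG_n}\xi-e^{t\bar G}\xi\|\le(2+t)\sigma$. ∎

### 6.3. The common core

Fix $\mu$. If $\xi$ is smooth, then $t^{-1}(\rho_Y(\mu_t)-1)\xi$ is bounded, by (10). On a Hilbert space this implies that $\xi$ is in the domain of the generator of $\rho_Y(\mu_t)$. So smooth coefficients lie in $D(\mathcal L_\mu)$.

By (10), $\sup_t\|L_t(a)\|\le\kappa^{-1}\|a\|_{\mathcal U}$. The approximation property therefore gives $\mathcal S\subset D(\mathcal L_\mu)$.

Apply Lemma 11 to $(\gamma_t)$ as $t\to0$, with $\beta\in D(G_\mu^*)$. The closure of $G_\mu|_{\mathcal D^\sharp}$ is a generator, so it equals $G_\mu$. Thus $\mathcal D^\sharp$ is a core for $G_\mu$, and the graph closure of $\mathcal S$ contains the core $\mathcal C_\mu$. This proves part 1.

It also proves uniqueness in part 2, since $\gamma_\mu(a_{\beta,\xi})=\langle\beta,G_\mu\xi\rangle$ and $\rho$ is injective.

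### 6.4. Reconstruction

Here semigroups need not consist of states. Conditions (i) and (ii) are necessary: (ii) follows from the last formula, and (i) from $\mu_t(a)\le\epsilon(a)\mu_t(1)\le\epsilon(a)$.

Conversely, let $\gamma$ satisfy (i) and (ii).

*Approximating $\gamma$.* A self-adjoint $a$ satisfies $\nu(a)\le0$ for all $\nu$ in the cone $\mathcal P-\mathbb R_+\epsilon$ exactly when $\epsilon(a)\ge0$ and $a\le\epsilon(a)1$. By (i) and the bipolar theorem, $\gamma$ is a pointwise limit on $\mathcal S$ of a net $\gamma_n-\kappa_n\epsilon$, with $\gamma_n\in\mathcal P$ and $\kappa_n\ge0$.

Since $\operatorname{Re}\gamma_n(a_{\xi,\xi})\le0$, evaluation at $a_{\xi,\xi}$ for a nonzero $\xi\in\mathcal D^\sharp$ shows that $\kappa_n$ is eventually bounded. Pass to a subnet with $\kappa_n\to\kappa_\infty$. It suffices to reconstruct $\gamma+\kappa_\infty\epsilon$ and then multiply the semigroup by $e^{-\kappa_\infty t}$. So we may assume that $\gamma_n\to\gamma$ pointwise on $\mathcal S$.

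Put $G_n=\rho(\gamma_n)$. By (ii), $G_n\xi$ converges weakly for every $\xi\in\mathcal D^\sharp$. Convex sets in the product space $\mathbb C^{\mathcal S}\times H^{\mathcal D^\sharp}$ have the same closure in the weak and the original topology. So after passing to convex combinations, each $G_n\xi$ converges in norm. Absorption now applies to $(\gamma_n)$.

Composition with $R$ preserves null nets, so each $\mathcal U$ contains $\mathcal U'\circ R$ for some $\mathcal U'$. Hence, for $\zeta\in\mathcal D$, the net $G_n^*J\zeta=J\rho(\gamma_n\circ R)\zeta$ is eventually bounded. It converges against the dense space $\mathcal D^\sharp$, so it converges weakly. After a second passage to convex combinations, the hypotheses of Lemma 11 hold.

*The semigroup.* By Lemma 11 and (F1), the states $\exp_\star(t\gamma_n)$ converge weak\* to positive contractive functionals $\mu_t$ with $\rho(\mu_t)=e^{t\bar G}$. Since $\rho$ is injective and the coefficients span a dense subspace, $\mu$ is a convolution semigroup.

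*Its generating functional.* Let $a=a^Y_{\beta,\xi}\in\mathcal S$ be a smooth coefficient, and put $G_n^Y=\rho_Y(\gamma_n)$. Then
$$\Big|\gamma_n(a)-\frac{\exp_\star(t\gamma_n)(a)-\epsilon(a)}t\Big|\le\|G^Y_n\xi\|\,\sup_{u\le t}\|(e^{uG_n^Y})^*\beta-\beta\|.\tag{21}$$
The first factor is eventually bounded, by absorption. For any smooth vector $\beta'$ we have
$$\|(e^{uG_n^Y})^*\beta-\beta\|^2\le2\|\beta\|\,\|e^{uG_n^Y}\beta-\beta\|\le2\|\beta\|\big(2\|\beta-\beta'\|+u\|G_n^Y\beta'\|\big).$$
Smooth vectors are dense in the space of $Y$, by Lemma 9 and the density of $\mathcal D$. Taking first the limit in $n$ and then $t\to0$ in (21), we obtain $\gamma(a)=\gamma_\mu(a)$.

By absorption and (10), both $\gamma$ and $\gamma_\mu$ are bounded on $\mathcal S$ by a multiple of each $\|\cdot\|_{\mathcal U}$. The approximation property gives $\gamma=\gamma_\mu$ on $\mathcal S$. This proves part 2.

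### 6.5. Dirichlet forms

By [SV1, Theorem 3.4], the translation-invariant completely Dirichlet forms are exactly the closed forms $Q_\mu$ of the self-adjoint semigroups $\tilde\rho(\mu_t)$, where $\mu$ is a symmetric semigroup of contractive positive functionals. That paper uses the left Haar weight. This amounts to passing to the opposite quantum group, which is also regular.

Let $\tilde G_\mu$ be the generator of $\tilde\rho(\mu_t)$. For $\xi\in\mathcal D^\sharp$, the quotient $t^{-1}(\rho(\mu_t)-1)\xi$ converges in the graph norm of $T$, hence in that of $\nabla^{1/4}$. So
$$\nabla^{1/4}\xi\in D(\tilde G_\mu),\qquad\tilde G_\mu\nabla^{1/4}\xi=\nabla^{1/4}G_\mu\xi.$$
Suppose $Q_{\mu'}$ extends $Q_\mu$. Testing against the dense space $D(Q_\mu)$ shows that $\tilde G_\mu$ and $\tilde G_{\mu'}$ agree on $\nabla^{1/4}\mathcal D^\sharp$. Hence $G_\mu=G_{\mu'}$ on the common core $\mathcal D^\sharp$, and $\mu=\mu'$. This completes the proof of Theorem B. ∎
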